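\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of Glazyrin's bound for the simplexity of the $n$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Glazyrin's theorem that a simplicial dissection of the $n$-cube without additional vertices has at least $(n+1)^{\frac{n-1}2}$ simplices. The proof compares the given dissection with the standard triangulation. A few more lines give the same bound when additional vertices are allowed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the number of simplices into which the cube $Q=[0,1]^n$ can be cut. A \emph{dissection} of an $n$-dimensional convex polytope $P$ is a finite family of $n$-simplices with disjoint interiors whose union is $P$. It is a \emph{triangulation} if the simplices meet face to face. A vertex of one of the simplices is \emph{additional} if it is not a vertex of $P$.

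Let $dis(n)$ and $triang(n)$ be the smallest sizes of a dissection and of a triangulation of $Q$ without additional vertices. The second number is called the simplexity of the cube, and it is at least the first. For $n=3,\dots,7$ the simplexity equals $5$, $16$, $67$, $308$, $1493$ (see \cite{Cottle,HA}).

Hadamard's inequality limits the volume of a simplex in $Q$ and gives
$$dis(n)\geq E(n):=2^n\,n!\,(n+1)^{-\frac{n+1}2}.$$
Smith \cite{Smith} used hyperbolic volume to obtain a bound $H(n)$ for which $(H(n)/E(n))^{1/n}$ tends to about $1.2615$. Glazyrin \cite{Glazyrin} then proved that
\begin{equation}\label{eq:main}
dis(n)\geq F(n):=(n+1)^{\frac{n-1}2}.
\end{equation}
We know of no better asymptotic bound and of no other proof of \eqref{eq:main}.

Glazyrin sorts the simplices by the number of vertices they have on a given facet of $Q$, and shows that the $n$ classes have equal total volumes. This comes from his theorem on prismoids (see also \cite{Glaz}), which is proved by writing hyperplane sections of simplices as Minkowski sums, using the independence of the Bernstein polynomials, and evaluating Beta integrals. He then sets up a linear program for weighted volumes, chooses logarithmic weights, and maximizes the weighted volume with the help of a refined Hadamard inequality.

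We keep his two ideas, the classes of equal volume and the refined Hadamard inequality, and prove both below. The simplification lies in the rest of the argument. In Section 2 we cut the cone over $Q$ by one hyperplane, which lets us read the volumes of the classes off the standard triangulation. No sections, Bernstein polynomials or integrals are needed. In Section 3.1 the concavity of the logarithm replaces the weighted volumes and the maximization. These two sections contain the whole proof of \eqref{eq:main}.

Smith's bound allows additional vertices, whereas the proof in \cite{Glazyrin} does not, as is pointed out there. In Section 3.2 we remove this restriction; to our knowledge this extension is new. Smith's bound also applies to covers by overlapping simplices, which we do not treat. For covers and for bounds in small dimensions see \cite{BS}. From above, Orden and Santos \cite{OS} showed that $triang(n)=O(0.816^n n!)$.

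\section{Dissections of cones}

For an $n$-simplex $T\subset\R^n$ with vertices $v_0,\dots,v_n$, let $M(T)$ be the square matrix with rows $(1,v_i)$. The volume of $T$ is $V(T)=|\det M(T)|/n!$. Write $v_{i,j}$ for the $j$-th coordinate of $v_i$, and put
$$h_j(T)=v_{0,j}+\dots+v_{n,j},\qquad 1\leq j\leq n.$$
If $T\subset Q$, then $0<h_j(T)<n+1$, because $T$ does not lie in a facet of $Q$. If the vertices of $T$ are vertices of $Q$, then $h_j(T)\in\{1,\dots,n\}$ counts those on the facet $x_j=1$.

The following fact is known: it underlies Warren's adjoint polynomial \cite{Warren} and the moment formulas in \cite{GPSS}. We include its proof. Additional vertices are allowed in it.

\begin{thm}\label{thm:cone}
Let $\ell$ be an affine function that is positive on an $n$-dimensional convex polytope $P\subset\R^n$. Then the sum
$$\sum_{T\in\Delta}\frac{V(T)}{\ell(v_0)\cdots\ell(v_n)},$$
where $v_0,\dots,v_n$ are the vertices of $T$, is the same for all dissections $\Delta$ of $P$.
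\end{thm}

\begin{proof}
Place $P$ in the hyperplane $x_0=1$ of $\R^{n+1}$ and extend $\ell$ to a linear function. Take the cone over $P$ with apex $0$, and let $K$ be its part where $\ell\leq1$. The cones over the simplices of $\Delta$ dissect $K$. The piece corresponding to $T$ is the simplex with vertices $0$ and $(1,v_i)/\ell(v_i)$, $0\leq i\leq n$, so its volume is
$$\frac{|\det M(T)|}{(n+1)!\,\ell(v_0)\cdots\ell(v_n)}=\frac1{n+1}\cdot\frac{V(T)}{\ell(v_0)\cdots\ell(v_n)}.$$
Hence the sum is $n+1$ times the volume of $K$.
\end{proof}

\begin{cor}\label{cor:cube}
For every dissection $\Delta$ of $Q$, every $j$ and every $s>0$,
\begin{equation}\label{eq:cube}
\sum_{T\in\Delta}\frac{V(T)}{\prod_{i=0}^n\bigl(1+(s-1)v_{i,j}\bigr)}=\frac1n\sum_{m=1}^n s^{-m}.
\end{equation}
If $\Delta$ has no additional vertices, then for each $m=1,\dots,n$ the simplices with $h_j(T)=m$ have total volume $\frac1n$.
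\end{cor}

\begin{proof}
The function $\ell=1+(s-1)x_j$ is positive on $Q$. When $T$ has no additional vertices, the denominator in \eqref{eq:cube} is $s^{h_j(T)}$.

By Theorem \ref{thm:cone} it suffices to check \eqref{eq:cube} for the standard triangulation. This consists of the $n!$ simplices $0\leq x_{\sigma(1)}\leq\dots\leq x_{\sigma(n)}\leq1$, each of volume $1/n!$, where $\sigma$ runs over all permutations. The vertices of such a simplex are the $0/1$-vectors satisfying its inequalities, so $h_{\sigma(m)}=m$. Thus $h_j=m$ for exactly $(n-1)!$ of the simplices, and \eqref{eq:cube} follows. For the second claim, compare the coefficients of $s^{-m}$ on the two sides of \eqref{eq:cube}.
\end{proof}

\begin{rem}
The general prismoid theorem \cite[Theorem 2]{Glazyrin} follows in the same way. If all vertices of $P$ and of $\Delta$ lie in the hyperplanes $x_1=0$ and $x_1=1$, then by Theorem \ref{thm:cone} the coefficients of the polynomial $\sum_T V(T)s^{-h_1(T)}$ in $s^{-1}$ do not depend on $\Delta$.
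\end{rem}

\section{Lower bounds for the simplexity of cubes}

\subsection{Dissections without additional vertices}

For $0/1$-simplices the next inequality is \cite[Lemma 5]{Glazyrin}, and the proof is the same.

\begin{lem}\label{lem:det}
For every $n$-simplex $T\subset Q$, with $h_j=h_j(T)$,
$$\bigl(n!\,V(T)\bigr)^2\leq(n+1)^{1-n}\prod_{j=1}^n h_j(n+1-h_j).$$
\end{lem}

\begin{proof}
The column of ones in $M(T)$ has squared length $n+1$. Subtract $\frac{h_j}{n+1}$ times this column from the column of $j$-th coordinates, for each $j$. The determinant is unchanged. Since $v_{i,j}^2\leq v_{i,j}$, the new column has squared length
$$\sum_{i=0}^n v_{i,j}^2-\frac{h_j^2}{n+1}\leq\frac{h_j(n+1-h_j)}{n+1}.$$
By Hadamard's inequality, the squared determinant is at most the product of the squared lengths of the columns.
\end{proof}

\begin{thm}[Glazyrin]\label{thm:main}
For every $n\geq1$ we have $dis(n)\geq(n+1)^{\frac{n-1}2}$.
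\end{thm}

\begin{proof}
Let $\Delta$ be a dissection of $Q$ into $N$ simplices without additional vertices. The volumes $V(T)$ add up to $1$, and we use them as weights. By Corollary \ref{cor:cube}, both $h_j$ and $n+1-h_j$ take each of the values $1,\dots,n$ with weight $\frac1n$. So for every $j$
\begin{equation}\label{eq:mean}
\sum_{T\in\Delta}V(T)\ln\bigl(h_j(T)(n+1-h_j(T))\bigr)=\frac2n\ln n!.
\end{equation}
Take logarithms in Lemma \ref{lem:det} and average over $T$. By \eqref{eq:mean},
$$2\ln n!+2\sum_{T\in\Delta}V(T)\ln V(T)\leq(1-n)\ln(n+1)+2\ln n!.$$
The factorials cancel, and the concavity of the logarithm gives
$$\frac{n-1}2\ln(n+1)\leq\sum_{T\in\Delta}V(T)\ln\frac1{V(T)}\leq\ln\sum_{T\in\Delta}\frac{V(T)}{V(T)}=\ln N.$$
This proves the theorem.
\end{proof}

\subsection{Dissections with additional vertices}

The absence of additional vertices was used above only to obtain \eqref{eq:mean}, and there an upper bound is enough. This bound holds in general.

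\begin{lem}\label{lem:log}
For every dissection $\Delta$ of $Q$ and every $j$,
$$\sum_{T\in\Delta}V(T)\ln h_j(T)\leq\frac1n\ln n!.$$
\end{lem}

\begin{proof}
By convexity, $s^a\leq1+(s-1)a$ for $0\leq a\leq1$. Hence the denominator in \eqref{eq:cube} is at least $s^{h_j(T)}$. Putting $s=e^u$, we get
$$\sum_{T\in\Delta}V(T)e^{-h_j(T)u}\geq\frac1n\sum_{m=1}^n e^{-mu}.$$
Now use Frullani's formula $\ln h=\int_0^\infty(e^{-u}-e^{-hu})\frac{du}u$, valid for $h>0$. Since $\sum_T V(T)=1$,
\begin{align*}
\sum_{T\in\Delta}V(T)\ln h_j(T)&=\int_0^\infty\Bigl(e^{-u}-\sum_{T\in\Delta}V(T)e^{-h_j(T)u}\Bigr)\frac{du}u\\
&\leq\int_0^\infty\Bigl(e^{-u}-\frac1n\sum_{m=1}^n e^{-mu}\Bigr)\frac{du}u=\frac1n\sum_{m=1}^n\ln m.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:additional}
Every dissection of the $n$-cube, with or without additional vertices, has at least $(n+1)^{\frac{n-1}2}$ simplices.
\end{thm}

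\begin{proof}
Apply Lemma \ref{lem:log} to the dissection and to its image under the reflection $x_j\mapsto1-x_j$, which replaces $h_j$ by $n+1-h_j$. The sum of the two inequalities is \eqref{eq:mean} with $\leq$ in place of equality. Lemma \ref{lem:det} holds for all simplices in $Q$, so the rest of the proof of Theorem \ref{thm:main} applies unchanged.
\end{proof}

By Stirling's formula, $(F(n)/E(n))^{1/n}\to e/2\approx1.359$. For large $n$, Theorem \ref{thm:additional} therefore improves Smith's bound for arbitrary dissections by an exponential factor.

\end{document}
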